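\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\title{Classification of conformally invariant\\ local hulls in a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Start a random path at the top of a triangle and stop it on the base. If the
path is conformally invariant and has the locality property, then so does its
hull. The standard examples are SLE$_6$ and the obliquely reflected Brownian
motions. This paper determines all laws of hulls with these two properties, and
hence all their exit distributions. No Markov property or boundary regularity
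is assumed. Each law is a unique mixture of extremal ones. In one extremal
family the interior of the hull has a prescribed conformal modulus. In the other
two, the hull is pinched against a side of the triangle with an exponent in
$(0,1/3]$. The exponent in Cardy's formula marks the threshold for pinching.
\end{abstract}

\section{Introduction and overview}

\subsection{Motivation}

The law of the hull of a conformally invariant process with the locality
property is fixed by its exit distribution. For a process started in the
interior of a disc, symmetry leaves one choice, and there is only the Brownian
hull \cite{W00,LSW}. For a process started in a corner of a triangle, symmetry
does not fix the exit distribution. Lawler, Schramm and Werner \cite{LSW} found a
reflected Brownian motion with the exit distribution, and therefore the hull, of
SLE$_6$. Dub\'edat \cite{D04} and Kager \cite{K} extended this to the Brownian
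motion RBM$_{\alpha,\beta}$ reflected at angles $\alpha$ and $\beta$ on the left
and right sides. It exits uniformly from the triangle with base angles $\alpha$
and $\beta$.

This leaves the converse question: which hulls are compatible with conformal
invariance and locality? The answer tells us what these two properties alone
say about the scaling limit of a lattice model. For example, Kager and Nienhuis
\cite{KN} studied the Brauer model under the working hypothesis that its hull is
that of some RBM$_{\alpha,\beta}$. To our knowledge, these hulls and their
mixtures were the only known examples. Here we give the complete list.

The closest earlier results are the classifications of conformal restriction
measures in the chordal \cite{LSW}, radial \cite{Wu} and trichordal \cite{Q}
cases; see \cite{X} for uniqueness at other central charges. In those cases the
marked points have no modulus, and the answer depends on finitely many exponents.
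A local hull has four marked points: its starting point, its exit point and its
lowest points on the two sides. Qian \cite{Q} observed that a four-point measure
may be weighted by any function of the internal modulus of the sample; see also
\cite{D07}. This observation is the source of our first family. The main work is
to find what it misses, and to prove that nothing else exists.

\subsection{Notations and overview}

Let $T$ be a triangle with base $[0,1]$ and top $w$. Let $S$ be the union of the
other two sides, without the points $0$ and $1$. A \emph{hull} is a compact
connected set $K\subset\overline T$ containing $w$, such that $K\cap S$ is
connected, $K\cap[0,1]$ is a single point $X\in(0,1)$, and
$\overline T\setminus K$ has exactly two components $D_L\ni0$ and $D_R\ni1$.
Spaces of compact sets carry the Hausdorff topology.

Consider a conformal map $g$ from $T$ into $T$ and an open interval
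$J\subset(0,1)$. Suppose that $g$ extends continuously to $S\cup J$, with
$g(w)=w$, $g(S)\subset S$ and $g(J)\subset(0,1)$. A probability measure $P$ on
hulls is a \emph{local law} if for every such pair,
\begin{equation}\label{eq:local}
 g \text{ maps } P|_{\{X\in J\}} \text{ to } P|_{\{K\subset g(T\cup S\cup J)\}}.
\end{equation}
This is what conformal invariance and locality of a process
\cite[Section 4.4]{K} say about its hull. We record exit distributions after
mapping $(T,0,1,w)$ conformally to $(\HH,0,1,\infty)$, where $\HH$ is the upper
half-plane. In these terms, \cite[Theorem 1]{K} says that for $\alpha+\beta<\pi$
the local law of RBM$_{\alpha,\beta}$ has exit density
\begin{equation}\label{eq:beta}
 p(x)=\mathrm{const}\cdot x^{\alpha/\pi-1}(1-x)^{\beta/\pi-1}.
\end{equation}

A hull is \emph{left-pinched} if $\overline{D_R}$ meets the closed left side of
$T$, and \emph{right-pinched} if $\overline{D_L}$ meets the closed right side.
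Otherwise it is \emph{unpinched}. The \emph{type} of an unpinched hull is its
modulus $\theta\in(0,1)$: the probability that Brownian motion from $w$, normally
reflected on $S$, hits $\overline{D_L}$ before $\overline{D_R}$. The type of a
left-pinched hull is $(a,L)$, where the exponent $a$ is read off from the decay of
two harmonic measures at the first pinch. It is defined in
Section~\ref{ss:explore}. The type $(a,R)$ is defined symmetrically. Put
\[
 \Sigma=(0,1)\ \sqcup\ \big((0,\tfrac13]\times\{L,R\}\big).
\]

\begin{theorem}\label{th:main}
For every $\sigma\in\Sigma$ there is exactly one local law $P_\sigma$ carried by
hulls of type $\sigma$. Under any local law $P$, the hull almost surely has exactly
one type, this type belongs to $\Sigma$, and
\[
 P=\int_\Sigma P_\sigma\,\nu(d\sigma),
\]
where $\nu$ is the law of the type. The map $P\mapsto\nu$ is a bijection from
local laws to probability measures on $\Sigma$.
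\end{theorem}

\begin{theorem}\label{th:exit}
The exit distributions of local laws are exactly those with a density
$p=\int p_\sigma\,\nu(d\sigma)$, where $p_\sigma$ is the exit density of
$P_\sigma$. These densities are continuous on $(0,1)$. Moreover:
\begin{enumerate}
\item For $\theta\in(0,1)$, $p_\theta$ is bounded and is given by
 \eqref{eq:ptheta} below.
\item For $a<1/3$ and any $\beta<\pi-\pi a$, the hull of RBM$_{\pi a,\beta}$ has
 type $(a,L)$ with positive probability, and its law given this event is
 $P_{a,L}$. As $x\to0$, $p_{a,L}(x)\asymp x^{a-1}$.
\item As $x\to0$, $p_{1/3,L}(x)\asymp x^{-2/3}\log(1/x)$.
\end{enumerate}
Each $p_{a,L}$ is bounded near $1$, and $p_{a,R}(x)=p_{a,L}(1-x)$.
\end{theorem}

\begin{corollary}\label{cor}
A local hull is almost surely not left-pinched if and only if its exit density
is $o(x^{-2/3}\log(1/x))$ as $x\to0$. In particular, the hull of
RBM$_{\alpha,\beta}$ is almost surely unpinched if and only if
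$\alpha,\beta\ge\pi/3$. Given its modulus $\theta$, every unpinched local hull,
including that of SLE$_6$, has the same law $P_\theta$.
\end{corollary}

Section~\ref{s:half} restates locality in the half-plane.
Section~\ref{s:unpinched} treats unpinched hulls, by integrating out one marked
point at a time. Section~\ref{s:pinched} treats pinched hulls, which are harder.
There we cover the pinch points by a Poisson cloud of excursions, continue
analytically to intensity zero, and solve a Martin boundary problem for a
diffusion. Section~\ref{s:dist} completes the proofs and discusses the exit
distributions.

\section{Local hulls in the half-plane}\label{s:half}

In this section we move the starting point to $0$ and the exit point to
$\infty$, and collect the known facts that we use.

\subsection{Sending the exit point to infinity}

Let $\mathcal K$ consist of the compact connected sets
$K\subset\overline\HH\cup\{\infty\}$ that contain $0$ and $\infty$, meet $\R$ in a
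bounded interval $[Y,Z]$, and have exactly two complementary components
$D_L\supset(-\infty,Y)$ and $D_R\supset(Z,\infty)$. Thus $K$ is left-pinched when
$\overline{D_R}$ meets $[Y,0]$. The complement $K_R$ of $D_R$ is the
\emph{right filling} of $K$.

An \emph{obstacle} is a compact set $A\subset\overline\HH\setminus\{0\}$ with
$\HH\setminus A$ simply connected. It is a right (left) obstacle if its real
points are all positive (negative). Let $\Phi_A:\HH\setminus A\to\HH$ be conformal,
with $\Phi_A(0)=0$ and $\Phi_A(\zeta)\sim\zeta$ at infinity. For $b<0<c$ with
$A\cap[b,c]=\emptyset$, set
\[
 E(A,b,c)=\{K\cap A=\emptyset,\ b<Y,\ Z<c\}.
\]
As in \cite[Sections 3 and 8]{LSW}, these events and $\emptyset$ form a
$\pi$-system that generates the Borel $\sigma$-field. The events
$\{K\cap A=\emptyset,\,Z<c\}$, with $A$ a right obstacle, do the same for right
fillings. We refer to these facts as \emph{uniqueness}.

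For a measure $M$ on $\mathcal K$ put $F(y,z)=M[-Y<y,\ Z<z]$. We call $M$ a
\emph{local measure} if:
\begin{itemize}
\item[(R1)] $M[rE]=rM[E]$ for all events $E$ and $r>0$;
\item[(R2)] $\Phi_A$ maps $M|_{E(A,b,c)}$ to $M|_{E(\emptyset,\Phi_A(b),\Phi_A(c))}$;
\item[(R3)] $\displaystyle\|M\|:=\int_0^1F\Big(\frac1x,\frac1{1-x}\Big)dx
 =\int_0^\infty\frac{F(y,1)}{y(1+y)}\,dy<\infty$.
\end{itemize}
The function $F$ is increasing in each variable and homogeneous of degree one.
By (R3) it is therefore finite and continuous, and $Y<0<Z$ almost everywhere. By
(R2),
\begin{equation}\label{eq:avoid}
 M[E(A,b,c)]=F(-\Phi_A(b),\Phi_A(c)),
\end{equation}
so $F$ determines $M$. Conversely, \eqref{eq:avoid} with a finite $F$ that is
homogeneous of degree one implies (R1) and (R2), by uniqueness. If an event is
invariant under dilations and the maps $\Phi_A$, then the restriction of a local
measure to it is local. Being left-pinched is such an event.

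\begin{proposition}\label{pr:half}
There is an affine bijection between local laws and local measures with
$\|M\|=1$. The exit density is $p(x)=F(1/x,1/(1-x))$. Given $X=x$, the image of the
hull under $\iota_x(\zeta)=1/(\bar\zeta-x)$ has a law proportional to $M$
restricted to $\{-Y<1/x,\ Z<1/(1-x)\}$.
\end{proposition}

\begin{proof}
Take $T=\HH$ and $w=\infty$. Let $P_{u,v}$ be the affine image of $P$ with base
$[u,v]$. By \eqref{eq:local} for affine $g$, the laws $P_{u,v}$ and $P_{u',v'}$
agree on the sets that are hulls for both bases. This holds first for nested
bases, and then in general by passing through their intersection. So the
$P_{u,v}$ are restrictions of one $\sigma$-finite measure, invariant under
translations and dilations. Write this measure as $\int M_x\,dx$, where $M_x$ is
carried by $\{X=x\}$ and the $M_x$ are translates of each other. The image $M$ of
$M_x$ under $\iota_x$ does not depend on $x$. It satisfies (R1) and the last two
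assertions, and $\|M\|=1$.

Now \eqref{eq:local} says that for almost every $x\in J$, the map $g$ sends $M_x$,
restricted to hulls with base $[0,1]$, to $g'(x)M_{g(x)}$, restricted to
$\{K\subset g(T\cup S\cup J)\}$. The last condition is open. Tested against a
bounded continuous function supported at positive distance from its complement,
both sides are continuous in $x$. Hence the identity holds for every $x\in J$.
After conjugation by $\iota_x$ and $\iota_{g(x)}$, the map $g^{-1}$ becomes
$g'(x)\Phi_A$ for an obstacle $A$, and every triple $(A,b,c)$ arises in this way.
Given (R1), the identity is therefore (R2), or a monotone limit of (R2) if $A$
contains $b$ or $c$. All these steps can be reversed.
\end{proof}

\subsection{Brownian excursions and hyperbolic distance}

We use two facts about Brownian excursions in $\HH$.
\begin{itemize}
\item[(B1)] An excursion from $u\in\R\setminus A$ to $\infty$ avoids $A$ with
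 probability $\Phi_A'(u)$. Given this event, its image is an excursion from
 $\Phi_A(u)$. Likewise, let $\mu$ be the measure on excursions with endpoint
 density $(v-u)^{-2}du\,dv$, $u<v$. Then $\Phi_A$ maps $\mu$, restricted to
 excursions that avoid $A$ and have both ends in $(b,c)$, to $\mu$ restricted to
 excursions with both ends in $\Phi_A((b,c))$. See \cite{LW,V} and
 \cite[Section 4]{LSW}.
\item[(B2)] The right boundary $\eta$ of an excursion from $u$ to $\infty$ is an
 SLE$(8/3,2/3)$ with force point $u^-$. It is a simple curve that tends to
 infinity and meets $\R$ only at $u$. See \cite[Section 8]{LSW} and \cite{MS}.
\end{itemize}
Let $\B$ be the measure under which $Z$ is distributed by Lebesgue measure on
$(0,\infty)$, and $K_R$ is the right filling of an excursion from $Z$ to $\infty$.
We identify $K_R$ with $\eta$. For right obstacles,
\begin{equation}\label{eq:B}
 \B[K_R\cap A=\emptyset,\ Z<c]=\Phi_A(c).
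\end{equation}

Let $C$ be a hull or a one-sided filling, and let $u\in\R$ be interior to the union
of $C$ and its mirror image in $\R$. The component $\Omega$ of this interior that
contains $u$ is symmetric and simply connected. Let $\rho_C(u)$ be its hyperbolic
density, normalized to be $1/(Z-u)$ when $\Omega=\C\setminus[Z,\infty)$. The
interval $\Omega\cap\R$ is a geodesic. By Koebe's theorems,
$\rho_C(u)\ge1/\mathrm{dist}(u,\partial\Omega)$, and $\rho_C(u)/\rho_C(v)$ is
bounded when the hyperbolic distance from $u$ to $v$ is bounded.

For $u<0$ we write $\ell(u)=\int_u^0\rho_{K_R}$. This distance is invariant under
dilations and under $\Phi_A$ for right obstacles $A$. The Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
 \ell(u)\ge\log(1+|u|/Z).
\end{equation}

\section{Unpinched hulls}\label{s:unpinched}

This section proves the part of Theorem~\ref{th:main} that concerns unpinched
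hulls. The main tool is weighting by conformal derivatives, a device that is
used for other purposes in \cite{W04,X}.

\begin{proposition}\label{pr:unpinched}
For every $\theta\in(0,1)$ there is a nonzero local measure $M^\theta$, carried by
unpinched hulls of modulus $\theta$, with $F^\theta(y,z)\le\min(y,z)$. Every local
measure carried by unpinched hulls has the form $\int M^\theta m(d\theta)$.
\end{proposition}

\subsection{Construction from two excursions}\label{ss:two}

Take an excursion with endpoints $Y<Z$ from the measure $\mu$. Add an independent
excursion to $\infty$ from a point chosen by Lebesgue measure on $(Y,Z)$. Let $N$
be the measure of the filling $K$ of these two paths and $[Y,Z]$. Here $[Y,Z]$ need
not contain $0$. The measure $N$ is translation invariant, satisfies (R1), and by
(B1) is invariant under the maps $\Phi_A$. Its endpoint density is
$(Z-Y)^{-1}dY\,dZ$.

With any $u\in(Y,Z)$ as its starting point, $K$ is unpinched. Map the doubled
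component $\Omega\supset(Y,Z)$ symmetrically onto the unit disc, so that its left
and right boundaries become the two semicircles. This shows that the modulus seen
from $u$ decreases continuously and strictly from $1$ to $0$. Let $u_\theta$ be the
point where it equals $\theta$.

Weight $N$ by $1/\rho_K(u_\theta)$, and disintegrate the result over $u_\theta$ as
$\int M^\theta_u\,du$, where the $M_u^\theta$ are translates of each other. Put
$M^\theta=M_0^\theta$. Under $\Phi_A$ the weight and $du$ change by the same factor.
So $\Phi_A$ maps $M^\theta_u$ to $M^\theta_{\Phi_A(u)}$, with the restrictions in
(R2), for almost every $u$. The continuity argument of Proposition~\ref{pr:half}
extends this to $u=0$. This proves (R2), and (R1) follows by scaling.

Let $K_1$ be a sample of $N$ conditioned on $[Y,Z]=[0,1]$, and let
$U=u_\theta(K_1)$. Integration over $Z-Y$ gives
\begin{equation}\label{eq:Ftheta}
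 F^\theta(y,z)=\E\Big[\frac1{\rho_{K_1}(U)}\min\Big(\frac yU,\frac z{1-U}\Big)\Big].
\end{equation}
Since $1/\rho_{K_1}(U)\le\min(U,1-U)$, this is at most $\min(y,z)$, and (R3) follows.

\subsection{The right boundary}

For a curve $\eta$ as in (B2), let $\psi_\eta$ map the domain on its left onto
$\HH$, sending $0,Z,\infty$ to $-1,0,\infty$. A hull with right boundary $\eta$ is
determined by $\eta$ and $\xi=\psi_\eta(K)$. The set $\xi$ is a left filling, and
its leftmost real point is $y(\xi)=-e^{\ell(Y)}$.

\begin{lemma}\label{le:product}
Let $M$ be a local measure carried by hulls that are not left-pinched. Then, in the
coordinates $(\eta,\xi)$, $M=\B\otimes Q$ for a measure $Q$ with
$\int e^{-\ell(Y)}dQ\le\|M\|$.
\end{lemma}

\begin{proof}
Let $H$ be an event that is invariant under dilations and right obstacles, and on
which $\ell(Y)$ is bounded. By \eqref{eq:schwarz}, $|Y|/Z$ is bounded on $H$. So
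$C_H=M[H,\,Z<1]$ is finite. From (R1), and (R2) with $b\to-\infty$, we get
\[
 M[H,\ K\cap A=\emptyset,\ Z<c]=C_H\,\Phi_A(c)
\]
for right obstacles $A$. By \eqref{eq:B} and uniqueness, $K_R$ has measure $C_H\B$
under $M|_H$.

Taking $H=\{\ell(Y)\le n\}$ shows that $\eta$ and $\xi$ are defined almost
everywhere. As $\xi$ is itself invariant, we may next take for $H$ any event
about $\xi$ on which $\ell(Y)$ is bounded. This gives the product form. Finally,
\eqref{eq:schwarz} gives $Q[\ell(Y)<\log(1+y)]\le F(y,1)$. Integrate this against
$(1+y)^{-2}dy$ and use (R3).
\end{proof}

\subsection{The left boundary}

We now finish the proof of Proposition~\ref{pr:unpinched}. Let $M=\B\otimes Q$ be
carried by unpinched hulls. For $x>0$ let $Q_x$ be the image of $Q$ under
$\xi\mapsto x\xi$, so that the starting point is now at $-x$. For a left obstacle
$A$ attached to the left of $b<0$, put $G(A,b)=\{\xi\cap A=\emptyset,\ y(\xi)>b\}$.

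\emph{Step 1: covariance of $Q_x$.}
Let $j(A,\eta)$ be the conditional probability that an excursion with right
boundary $\eta$ avoids $A$. We use a regular conditional law that commutes with
translations. By (B1), $\Phi_A$ maps $j(A,\eta)\B(d\eta)$ to $\B$. On the second
coordinate, $\Phi_A$ acts by the conformal map $h$ from $\HH\setminus\psi_\eta(A)$
onto $\HH$ that fixes $-1,0,\infty$. So (R2), with $c\to\infty$, says that for almost
every $\eta$ disjoint from $A$,
\[
 h\text{ maps }Q|_{G(\psi_\eta(A),\psi_\eta(b))}\text{ to }
 j(A,\eta)\,Q|_{G(\emptyset,h(\psi_\eta(b)))}.
\]
Outside a single null set this holds for all rational $b$ and all rational
polygonal $A$. It then holds for all $(A,b)$, by approximating $A$ from outside and
$b$ from the right.

Write $\eta=Z+\eta_0$, and fix a shape $\eta_0$ for which this is true for almost
every $Z$. Let $\psi$ map the domain to the left of $\eta_0$ onto $\HH$, fixing $0$
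and $\infty$. Then $\psi_\eta=\psi(\cdot-Z)/x$ with $x=-\psi(-Z)$. Put
$j(A)=j(\psi^{-1}(A),\eta_0)$. We obtain, for almost every $x$ and all $(A,b)$ with
$b<-x$,
\begin{equation}\label{eq:Qx}
 \Phi_A\text{ maps }Q_x|_{G(A,b)}\text{ to }
 j(A)\,Q_{-\Phi_A(-x)}|_{G(\emptyset,\Phi_A(b))}.
\end{equation}
The factor $j(A)$ does not depend on $x$. Given two measures $M$, we can use the
same $\eta_0$, and hence the same $j$, for both.

\emph{Step 2: integrating out the starting point.}
Since $K$ is not right-pinched, the distance $d=\int_{-x}^0\rho_\xi$ is finite.
Map the doubled component of $\xi$ onto
$\C\setminus((-\infty,0]\cup[1,\infty))$, so that the two slits correspond to the
left and right boundaries of $K$. The starting point goes to $e^{-d}$, and computing
harmonic measure gives $e^{-d}=\cos^2(\pi\theta/2)$. In particular, $\xi$ and $\theta$
determine $x$.

Let $\Gamma_M$ be the joint measure of $(\xi,\theta)$ under
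\[
 \frac{\rho_\xi(-x)}{\rho_\xi(0)}\,Q_x(d\xi)\,dx .
\]
By the preceding remark, $\Gamma_M$ determines $Q$, and so $M$. Let $J$ be a
relatively compact Borel subset of $(0,1)$. On $\{\theta\in J\}$ the ratio of
densities is bounded. Hence Lemma~\ref{le:product} gives
\[
 C_M(J):=\Gamma_M[\theta\in J,\ y(\xi)>-1]\le\mathrm{const}\int e^{-\ell(Y)}dQ<\infty .
\]
The form $\rho_\xi(-x)\,dx$ is conformally invariant. So \eqref{eq:Qx} and scaling
yield
\[
 \Gamma_M[\theta\in J,\ G(A,b)]=C_M(J)\,\frac{j(A)\,|\Phi_A(b)|}{\Phi_A'(0)} .
\]
By uniqueness, $\Gamma_M=R\otimes C_M$, and the measure $R$ is the same for any two
nonzero measures $M$. For $M^\theta$ the second factor is $c_\theta\delta_\theta$, with
$0<c_\theta<\infty$. Therefore $M=\int M^\theta c_\theta^{-1}C_M(d\theta)$.\qed

\section{Pinched hulls}\label{s:pinched}

For a left-pinched hull the distance $\ell(Y)$ is infinite, so the proof of
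Lemma~\ref{le:product} no longer applies. In this section we instead follow the
right boundary up to the first pinch.

\subsection{Exploring the right boundary}\label{ss:explore}

Fix $b<Y$. For $\delta<Z$ let $S_\delta$ be the closed $\delta$-neighbourhood of
$[b,0]$ in $\overline\HH$, and let $K^\delta$ be the right filling of
$K\cup S_\delta$. Suppose that for each $\delta$ the boundary of $K^\delta$, followed
from $Z$, begins with a simple arc in $\HH$ that runs until it meets $S_\delta$ or
tends to infinity. These arcs extend each other, and we call their union $\eta$.
Lemma~\ref{le:gibbs} will show that $\eta$ exists almost everywhere.

Let $g_\tau$ be the Loewner maps of $\eta$, let $W_\tau$ be the driving function, and
let $V_\tau=g_\tau(Z^-)$. Define
\[
 r_1=\frac{V-g(b)}{W-V},\quad r_2=\frac{V-g(0)}{W-V},\quad
 x_i=\log r_i,\quad q_i=\frac{r_i}{1+r_i},\quad t=x_1-x_2 .
\]
The number $t$ is the hyperbolic distance from $b$ to $0$ in the plane slit along
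$[Z,\infty)$, $\eta[0,\tau]$ and the mirror image of $\eta[0,\tau]$. It increases
strictly from $t_0=\log(1+|b|/Z)$. When $\eta$ meets $S_\delta$, Koebe's bound gives
\begin{equation}\label{eq:tdelta}
 t\ge\log(1+|b|/\delta).
\end{equation}
If $K$ is left-pinched, then $\eta$ meets every $S_\delta$, so $t\to\infty$. We define
the \emph{index} $k$ and, when $k<2$, the \emph{exponent} $a$ of $K$ by
\[
 k=\max\Big(0,\ \limsup_{t\to\infty}\frac{3x_1}t\Big),\qquad
 a=a(k)=\frac{(2-k)(4-k)}{24}.
\]
The function $a$ maps $[0,2)$ decreasingly onto $(0,1/3]$.

\begin{lemma}\label{le:index}
The index does not depend on $b$, and is invariant under dilations and the maps
$\Phi_A$.
\end{lemma}

\begin{proof}
It suffices to check that $x_1$ and $t$ change by bounded amounts. Dilations do not
change them. Replacing $b$ by $b'$ changes both by the hyperbolic distance from $b$
to $b'$ in the slit plane, which is at most their distance in the doubled domain
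$D_L$.

Every $\Phi_A$ is a composition of maps for one-sided obstacles. For these, the
points $g(b),g(0),V,W$ are moved by the normalized map that removes $g_\tau(A)$.
Consider the half-line $(-\infty,W]$ if $A$ is a right obstacle, and $[g(b),\infty)$
if it is a left obstacle. Since $A$ is compact and disjoint from $K$, the extremal
distance from $g_\tau(A)$ to this half-line is bounded below, uniformly in $\tau$.
So the derivative of the map on $[g(b),W]$ lies between a positive constant and $1$.
\end{proof}

From now on $b=-1$ unless stated otherwise. Under $\B$,
\[
 dW=\sqrt{8/3}\,d\mathcal B_\tau+\frac{2/3}{W-V}\,d\tau,\qquad dV=\frac{2\,d\tau}{V-W},
\]
where $\mathcal B$ is a Brownian motion. Thus $W-V$ is a multiple of a
three-dimensional Bessel process. In the clock $ds=d\tau/(W-V)^2$, It\^o's formula
gives, with a new Brownian motion,
\begin{equation}\label{eq:sde}
 dx_i=\sqrt{8/3}\,d\mathcal B_s+(2q_i-\tfrac{10}3)\,ds,\qquad dt=2(q_1-q_2)\,ds .
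\end{equation}
As a function of $t$, the process $x_1$ is therefore a time-inhomogeneous
continuous strong Markov process. It is born at $+\infty$ at time $t_0$, and dies
at $-\infty$ at the finite time $\ell:=\ell(-1)$.

Consider a measure on pairs consisting of $Z$ and a path $(x_1(t))_{t>t_0}$ that
never dies, and suppose that it is finite when $Z$ is restricted to a compact
subset of $(0,\infty)$. We call it a \emph{Gibbs measure} if for every $t$, on
$\{t_0<t\}$, the joint measure of $Z$ and the path up to time $t$ has a density of
the form $G_t(x_1(t))\one_{\{\ell>t\}}$ with respect to $\B$.

\subsection{Covering the pinch points}

\begin{lemma}\label{le:gibbs}
Let $M$ be a local measure carried by left-pinched hulls. Then $\eta$ exists almost
everywhere, and $M|_{\{Y>-1\}}$ induces a Gibbs measure.
\end{lemma}

\begin{proof}
Fix $p>1$. Given $K$ and $b<Y$, take a Poisson cloud of excursions (as in
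\cite{W05}) with intensity $p\mu$, restricted to endpoints $u<v$ with $b<u<0$ and
$v<Z$. Let $\widetilde K$ be the right filling of the union of $K$ and the cloud.
Let $\widetilde M_b$ be its measure when $K$ is drawn from $M|_{\{Y>b\}}$. In this
proof $\rho$ and $\ell$ refer to $\widetilde K$.

A given subinterval of $[Y,0]$ of length $\varepsilon$ is contained in none of the
intervals $(u,v)$ with probability $O(\varepsilon^p)$. So these intervals cover
$[Y,0]$ almost surely (compare \cite{Sh}), and $\ell(b)<\infty$.

Let $A$ be a right obstacle avoided by $K$, and write $\Phi=\Phi_A$. By (B1), the
excursions that hit $A$ have endpoint density
$-\partial_u\partial_v\log\frac{\Phi(v)-\Phi(u)}{v-u}$ under $\mu$. Integrating, we
find that the cloud avoids $A$ with probability
\[
 \Big(\frac{\Phi'(b)}{\Phi'(0)}\Big)^{p/2}\frac{\chi(\Phi(b),\Phi(Z))}{\chi(b,Z)},
 \qquad \chi(b,Z)=\Big(\frac Z{Z-b}\Big)^p .
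\]
Given this event, its image is the cloud for $\Phi(b)$ and $\Phi(Z)$. Now put
\[
 \widehat M=\chi(b,Z)\Big(\frac{\rho(b)}{\rho(0)}\Big)^{1-p/2}\widetilde M_b(d\widetilde K)\,db .
\]
For a bounded Borel set $J$, (R1) and (R2) give
\[
 \widehat M[\ell(b)\in J,\ \widetilde K\cap A=\emptyset,\ Z<c]=C(J)\,\frac{\Phi(c)^2}{\Phi'(0)} .
\]
Here $C(J)<\infty$, because both the weight and $|b|/Z$ are bounded when
$\ell(b)\in J$. The measure $\B/\rho(0)$ has the same avoidance function, up to a
constant that is finite because $\rho(0)\ge1/Z$. By uniqueness,
$(\widetilde K,\ell(b))$ has measure $(\B/\rho(0))\otimes C$ under $\widehat M$.

We claim that $C$ is absolutely continuous. Let $b'<b<Y$. With positive
probability the extra excursions in the cloud for $b'$ all stay in $K_R$, which
contains a neighbourhood of $[b',b]$. So $\widetilde M_b\ll\widetilde M_{b'}$. A
$\B$-null set is $\widetilde M_{b'}$-null for almost every $b'$, and hence for every
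$b'$. Thus $\widehat M\ll\B\otimes db$. Since $|d\ell(b)|=\rho(b)\,db$, the claim
follows. Writing $G$ for the density of $C$, we get
\begin{equation}\label{eq:cloud}
 \frac{d\widetilde M_b}{d\B}=\frac{G(\ell(b))}{\chi(b,Z)}\Big(\frac{\rho(b)}{\rho(0)}\Big)^{p/2}
\end{equation}
for almost every $b$, and then by scaling for $b=-1$.

Fix $t$, work on $\{t_0<t\}$, and stop the boundary of $\widetilde K$ when the
distance reaches $t$. By \eqref{eq:cloud}, the Markov property of SLE$(8/3,2/3)$ and
scaling, the density of the stopped curve on $\{\ell>t\}$ has the form
\begin{equation}\label{eq:Dp}
 D_p=e^{pt_0}\big(g'(-1)/g'(0)\big)^{p/2}\,G_{p,t}(x_1(t)),\qquad p>1 .
\end{equation}

Choose $\delta$ with $\log(1+1/\delta)>t$. By \eqref{eq:tdelta}, the stopped curve is
a function of $\widetilde K^\delta$. This set depends only on $K$ and on the
excursions that leave $S_\delta$. Those have a finite $\mu$-mass $m(Z)$, so
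\[
 D_p=e^{-p\,m(Z)}\sum_{n\ge0}\frac{p^n}{n!}\,D^{(n)},
\]
where $D^{(n)}\ge0$ is the density contributed by $K$ together with $n$ such
excursions. These densities exist because each term of a sum of positive measures
is dominated by the sum, and they do not depend on $p$. The term $n=0$ is $K$ alone.
Since the boundary of $\widetilde K$ is a simple curve, this term also shows that
$\eta$ exists for almost every $K$.

Almost everywhere, the series defines an entire function of $p$. Its quotient by
the first two factors in \eqref{eq:Dp} is entire too, and is a measurable function
of $x_1(t)$ for every rational $p>1$. The same then holds for its Taylor coefficients
at $p=2$, and so for its value $D^{(0)}$ at $p=0$.
\end{proof}

\subsection{Identification of the Gibbs measures}

What remains is a representation problem in the spirit of Widder's theorem on
positive temperatures \cite{Wi}. We solve it by trapping an arbitrary Gibbs measure
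between members of the following family. The proof of the lemma is postponed to
Section~\ref{ss:diffusion}.

\begin{lemma}\label{le:family}
There are Gibbs measures $\B_k$, $0\le k<2$, with these properties.
\begin{enumerate}
\item[(a)] Under $\B_k$, $3x_1(t)/t\to k$ almost everywhere.
\item[(b)] Under $\B_k$, $Z$ has a density $f_k(z)>0$. It is continuous in $k$, and
 bounded uniformly in $k$ for $z$ in a compact subset of $(0,\infty)$.
\item[(c)] For some $z_0>0$, uniformly in $k$ and $z\le z_0$,
 \[f_k(z)\asymp z^{a(k)-1}\min(\log(1/z),1/k).\]
\item[(d)] There are functions $w_n\ge0$, tending to $0$ uniformly on bounded sets,
 with $\B[w_n(\ell);\,Z\in I]\to\B_0[Z\in I]$ for compact intervals $I\subset(0,\infty)$.
\end{enumerate}
\end{lemma}

Put $F_k(y,z)=y\int_0^{z/y}f_k$. By (c), as $z\to0$,
\begin{equation}\label{eq:Fk}
 F_k(1,z)\asymp z^{a(k)}\quad(k>0),\qquad F_0(1,z)\asymp z^{1/3}\log(1/z).
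\end{equation}

\begin{proposition}\label{pr:pinched}
Let $M$ be a local measure.
\begin{enumerate}
\item[(i)] If $M$ is carried by left-pinched hulls, then $k<2$ almost everywhere.
 There is a finite measure $m$ on $[0,2)$ such that, for each Borel set $J$, the
 function $F$ of $M|_{\{k\in J\}}$ is $\int_JF_k\,m(dk)$.
\item[(ii)] If $M$ gives no mass to left-pinched hulls, then $F(1,z)=o(F_0(1,z))$ as
 $z\to0$.
\end{enumerate}
Furthermore, $F_k(1,\infty)<\infty$ for each $k\in[0,2)$.
\end{proposition}

\begin{proof}
We abbreviate $\{Z\in I\}$ to $I$. Fix compact intervals $I_1,I_2\subset(0,\infty)$,
with $I_1$ to the left of $I_2$. Restrict all measures to $I_1\cup I_2$, and take $t$
larger than all birth times. Put $\pi_k=\B_k[I_1]/\B_k[I_1\cup I_2]$. By (b) this is
continuous in $k$.

\emph{Monotonicity.}
Let the state $\omega_t$ be $x_1(t)$ if the path is alive at time $t$, and the death
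time $\ell$ otherwise. Order each kind of state naturally, and put all dead states
below all living ones. Take independent paths under $\B$ with starting points $z<z'$.
The first is born later, at $+\infty$. If it has the lower state at time $t$, then the
two paths have met. Exchange them at their first meeting, as in Karlin and McGregor
\cite{KM}. For sets of states $H<H'$ this gives
\[
 \B[\omega_t\in H\mid z]\,\B[\omega_t\in H'\mid z']\le
 \B[\omega_t\in H'\mid z]\,\B[\omega_t\in H\mid z'] .
\]
Hence $\varphi_t(\omega)=\B[I_1\mid\omega_t=\omega]$ has a nondecreasing version. In
particular $\varphi(l)=\B[I_1\mid\ell=l]$ is nondecreasing. The weights in (d) move
to infinity, so $\varphi(l)\uparrow\pi_0$ as $l\to\infty$.

\emph{Limits along rays.}
Let $t_n\to\infty$, and let $u_n$ be real numbers with
$3u_n/t_n\to\kappa\in[-\infty,\infty]$. By the Gibbs property, $\pi_k$ is the mean of
$\varphi_{t_n}(x_1(t_n))$ under normalized $\B_k$. So (a) and monotonicity give, for
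$k\in[0,2)$,
\[
 \limsup\varphi_{t_n}(u_n)\le\pi_k\ \text{ if }k>\kappa,\qquad
 \liminf\varphi_{t_n}(u_n)\ge\pi_k\ \text{ if }k<\kappa .
\]
Living states lie above dead ones, so we always have
$\liminf\varphi_{t_n}(u_n)\ge\pi_0$. For the same reason $\pi_k\ge\pi_0$. Thus
$\varphi_{t_n}(u_n)\to\pi_{\max(\kappa,0)}$ whenever $\kappa<2$.

\emph{Proof of (i).}
Let $M'=M|_{\{Y>-1\}}$. By Lemma~\ref{le:gibbs} and the Markov property of $\B$,
\[
 M'[I_1\mid x_1(u),\,u\ge t]=\varphi_t(x_1(t)).
\]
As $t\to\infty$ through the rationals, this backward martingale converges almost
everywhere to the conditional probability given the tail $\sigma$-field. Evaluate
the limit along a sequence that realizes the $\limsup$ defining $k$. It equals
$\pi_k$ on $\{k<2\}$, and is at least $\sup_{k'<2}\pi_{k'}$ on $\{k\ge2\}$.

The second statement gives, for all $k'<2$,
\[
 M'[I_2,\,k\ge2]\ \B_{k'}[I_1]\le M'[I_1]\ \B_{k'}[I_2].
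\]
Let $I_1$ increase to a small interval $(0,z]$, and then let $k'\uparrow2$. The right
side stays bounded, while $\B_{k'}[Z\le z]\asymp z^{a(k')}/a(k')\to\infty$ by (c).
As $I_2$ is arbitrary, $k<2$ almost everywhere.

The first statement says that $m(dk)=M'[I,\,k\in dk]/\B_k[I]$ is the same measure
for $I=I_1$ and $I=I_2$. So it is the same for every compact interval $I$. It is
finite by (c). With scaling and Lemma~\ref{le:index}, this proves (i).

\emph{The remaining claims.}
Since $\varphi(l)\le\pi_k$, any measure $\B'$ whose density with respect to $\B$ is
a function of $\ell$ satisfies
\begin{equation}\label{eq:compare}
 \B'[I_1]\,\B_k[I_2]\le\B'[I_2]\,\B_k[I_1].
\end{equation}
In case (ii), Lemma~\ref{le:product} shows that $K_R$ has such a measure under $M'$,
because $Y>-1$ means $\ell(Y)<\ell$. The same is true after restricting to
$\{\ell>\log(1/z)\}$, an event that contains $\{Z<z\}$. With $I_2=[1,2]$ we get
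\[
 F(1,z)\le\mathrm{const}\cdot M'[I_2,\ \ell>\log(1/z)]\ F_0(1,z),
\]
which proves (ii). Finally, apply \eqref{eq:compare} to $M=M^\theta$, with an interval
$I_1$ of positive mass, and let $I_2$ increase to a half-line. Since
$F^\theta(1,\infty)\le1$, we find $F_k(1,\infty)<\infty$.
\end{proof}

\subsection{Existence of the pinched measures}

\begin{proposition}\label{pr:exist}
For each $k\in[0,2)$ there is a local measure $M_k$ with $F=F_k$. It is carried by
hulls that are left-pinched with index $k$ and are not right-pinched.
\end{proposition}

\begin{proof}
First let $k>0$. Let $M$ be the local measure of RBM$_{\pi a(k),\beta}$, so that
$F(1,z)\asymp z^{a(k)}$ by \eqref{eq:beta}. Proposition~\ref{pr:pinched} gives
\begin{equation}\label{eq:split}
 F(1,z)=\int F_{k'}(1,z)\,m(dk')+o(F_0(1,z)).
\end{equation}
By \eqref{eq:Fk} and Fatou's lemma, $m$ gives no mass to $(k,2)$. By
Lemma~\ref{le:family}(c) and dominated convergence, the integral over $[0,k)$ is
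$o(z^{a(k)})$. So $m(\{k\})>0$. Restrict $M$ to left-pinched hulls of index $k$, and
divide by $m(\{k\})$. By Lemma~\ref{le:index} the result is a local measure $M_k$.

Next, $F_k\to F_0$ locally uniformly as $k\downarrow0$. Fix $b<0<c$, and take a weak
subsequential limit $M_*$ of $M_k|_{E(\emptyset,b,c)}$ on the space of compact
connected sets containing $0$ and $\infty$. For a triple $(A,b',c')$ with
$[b',c']\subset[b,c]$ and large $n$, put $C=A\cup[-n,b']\cup[c',n]$. Apply the
portmanteau theorem to the open event that $C$ is avoided, and to the closed event
that the open $\varepsilon$-neighbourhood of $C$ is avoided. As $\varepsilon\to0$,
\eqref{eq:avoid} and the continuity of $F_0$ give
\[
 M_*[K\cap C=\emptyset]=F_0(-\Phi_A(b'),\Phi_A(c')).
\]
In particular, almost every limit set meets $\R$ only in $(b,c)$. Fill in all its
complementary components except the two that contain $b$ and $c$. This gives an
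element of $\mathcal K$ and preserves the displayed formula. By uniqueness these
measures are consistent in $(b,c)$. They define a measure $M_0$ that satisfies
\eqref{eq:avoid} with $F=F_0$. Property (R3) follows from \eqref{eq:Fk} and
$F_0(1,\infty)<\infty$. For this measure, \eqref{eq:split} forces $m=\delta_0$. So
left-pinched hulls of index $0$ account for all of $F_0$, and carry $M_0$.

Finally, $F_k(y,1)\le yF_k(1,\infty)$. By \eqref{eq:Fk} and the mirror image of
Proposition~\ref{pr:pinched}(i), a nonzero right-pinched part would contribute at
least a constant times $y^{1/3}$ as $y\to0$. So there is none.
\end{proof}

\subsection{Construction of the conditioned diffusions}\label{ss:diffusion}

\begin{proof}[Proof of Lemma~\ref{le:family}]
We write $r=e^x$ and $q=r/(1+r)$, and in this proof a prime denotes $d/dx$. Put
\[
 L=\tfrac43\partial_x^2+(2q-\tfrac{10}3)\partial_x,\qquad
 \gamma=\frac{2+k}4,\qquad \lambda=\lambda_k=\frac{4-k^2}{24}=\tfrac23\gamma(1-\gamma),
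\]
so that $\lambda+\gamma=1-a(k)$. Let $\Lambda_i(s)=\int_0^s2q_i$. Then
$t(s)=t(0)+\Lambda_1(s)-\Lambda_2(s)$.

\emph{Step 1: the start.}
Put the origin of the clock $s$ at the first time that $r_2=3$. Since
$L(1/r)\ge8/(3r)$, the process $(2-3/r_2)\exp\int_{-\infty}^s4(1-q_2)$ is a positive
supermartingale until then, started from $2$. As $dt\le2(1-q_2)\,ds$, we obtain
\begin{equation}\label{eq:start}
 t(0)\ge t_0,\qquad \E_z\,e^{2(t(0)-t_0)}\le2,\qquad r_1(0)=3e^{t(0)},
\end{equation}
where $\E_z$ is expectation under $\B$ given $Z=z$.

\emph{Step 2: Doob transforms.}
The equation $Lu+2\lambda qu=0$ is the hypergeometric equation
\[
 \partial_x(\partial_x-\tfrac52)u+r(\partial_x-\gamma)(\partial_x-1+\gamma)u=0 .
\]
Its solutions that vanish at $r=0$ are the multiples of
$r^{5/2}\,{}_2F_1(2-\frac k4,2+\frac k4;\frac72;-r)$. We use the multiple given by
Euler's integral,
\[
 v_k=r^\gamma\int_0^1y^{1+k/4}(1-y)^{1/2-k/4}(y+1/r)^{k/4-2}\,dy .
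\]
From the integral, $\gamma\le v_k'/v_k\le5/2$, and uniformly in $k$ and $r\ge2$,
\begin{equation}\label{eq:v}
 v_k\asymp r^\gamma\min(x,1/k),\qquad v_k'/v_k=\gamma+O(1/x).
\end{equation}

For a positive solution $u$ with $u'/u$ bounded, $e^{\lambda\Lambda_1}u(x_1)$ is a
martingale. Weighting by it adds the drift $\frac83(u'/u)(x_1)$ to both $x_i$ in
\eqref{eq:sde}. The new scale density of $x_1$ is
\begin{equation}\label{eq:scale}
 u^{-2}r^{5/2}(1+r)^{-3/2}.
\end{equation}
Let $\mathbf P^k$, with expectation $\E^k$, be the weighted law for $u=v_k$. Its scale
density is not integrable at $-\infty$, and is $O(x^{-2})$ at $+\infty$ uniformly in
$k$. So $x_1\to+\infty$ almost surely. The probability that $x_1$ returns to a fixed
level tends to zero, uniformly in $k$, as its starting point tends to $+\infty$. By
\eqref{eq:v}, $x_1/s\to2k/3$.

Define
\[
 h_k(x_1,x_2)=e^{\lambda(x_1-x_2)}v_k(x_1)\,\E^k_{x_1,x_2}\big[e^{-\lambda\Lambda_2(\infty)}\big].
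\]
To construct $\B_k$, run $\B$ until $s=0$, continue with $\mathbf P^k$, and weight by
$e^{\lambda t(0)}v_k(x_1(0))e^{-\lambda\Lambda_2(\infty)}$. The weight vanishes unless
$\Lambda_2(\infty)<\infty$, and then $t/s\to2$. This proves (a). At a finite stopping
time after $s=0$, the density of $\B_k$ with respect to $\B$ is $h_k(x_1,x_2)$. The
same is true before $s=0$, because a path on which $r_2$ stays above $3$ has
$\Lambda_2(\infty)=\infty$. So $\B_k$ is a Gibbs measure, and
$f_k(z)=\E_z\,h_k(x_1(0),x_2(0))$.

\emph{Step 3: bounds.}
By \eqref{eq:v} there is a level $x_*$, independent of $k$, such that under
$\mathbf P^k$ the drift of $x_2$ is at most $2q_2-\frac12$ while $x_1\ge x_*$. A
diffusion with drift $2q-\frac12$ and the same noise tends linearly to $-\infty$ with
positive probability. If $x_1$ starts high enough, the probability that it returns
to $x_*$ is as small as we like. By comparison,
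$\E^k_{x_1,x_2}[e^{-\lambda\Lambda_2(\infty)}]$ is bounded below, uniformly in $k$, for
$x_2\le3$ and large $x_1$. This expectation is also at most $1$. Together with
\eqref{eq:start} and \eqref{eq:v}, this proves (c) and the bound in (b).

From any state, \eqref{eq:sde} keeps $x_2$ in $[0,3]$ for as long as we like with
positive probability, and meanwhile $x_1$ becomes large. As $h_k(x_1,x_2)$ is a
martingale, $h_k>0$ everywhere, and so $f_k>0$.

\emph{Step 4: continuity.}
For a solution $u$ of polynomial growth in $r$, put $N_s=e^{\lambda t(s)}u(x_1(s))$.
Under \eqref{eq:sde} its drift is $-2\lambda q_2N_s$. Therefore
\begin{equation}\label{eq:duhamel}
 \lim_{s\to\infty}\E_zN_s=\E_zN_0-2\lambda\int_0^\infty\E_z[q_2N_s]\,ds .
\end{equation}
For $u=v_k$ the left side is $f_k(z)$. We now find a majorant for the integrand.

Fix $k$, and for small $\varepsilon>0$ set
\[
 U=e^{(\lambda-\varepsilon+\varepsilon^2)t}\,r_1^\varepsilon(1+r_1)^{\gamma+\varepsilon^2}.
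\]
Since $dt\le2q_1ds$, the drift of $U$ is at most $\Pi_\varepsilon(q_1)U$. Here, with
$\tilde\gamma=\gamma+\varepsilon^2$,
\[
 \Pi_\varepsilon(q)=\tfrac43\big[(\varepsilon+\tilde\gamma q)^2+\tilde\gamma q(1-q)\big]
 +(2q-\tfrac{10}3)(\varepsilon+\tilde\gamma q)+2(\lambda-\varepsilon+\varepsilon^2)q .
\]
One computes $\Pi_0(q)=-\frac23\gamma(2\gamma+1)q(1-q)$, and
\[
 \Pi_\varepsilon(0)=-\tfrac{10}3\varepsilon+O(\varepsilon^2),\qquad
 \Pi_\varepsilon(1)=(\tfrac23k-2)\varepsilon+O(\varepsilon^2).
\]
For small $\varepsilon$, the quadratic $\Pi_\varepsilon$ is thus convex and negative at
both ends of $[0,1]$. Hence $\E_zU_s\le e^{-cs}\E_zU_0$ for some $c>0$, and $\E_zU_0$ is
locally bounded in $z$ by \eqref{eq:start}. As
$q_2\le r_2^\varepsilon=r_1^\varepsilon e^{-\varepsilon t}$, we have
\begin{equation}\label{eq:major}
 q_2\,e^{(\lambda+\varepsilon^2)t}(1+r_1)^{\gamma+\varepsilon^2}\le U .
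\end{equation}
So a multiple of $U$ dominates the integrand of \eqref{eq:duhamel} for all indices
near $k$. This gives the continuity in (b).

\emph{Step 5: proof of (d).}
For $k$ near $0$, a second solution is
\[
 u_k=c_k(1+r)^{1-\gamma}\,{}_2F_1\big(\gamma-1,\gamma-\tfrac32;2\gamma;\tfrac1{1+r}\big),
\]
where $c_k$ makes $u_k=1$ at $r=0$. The series converges uniformly in $r\ge0$ and is
analytic in $k$. For $k=0$ it equals $1+\frac1{2(1+r)}$, so $u_k>0$ for small $k$.

For small $k\ge0$, \eqref{eq:scale} shows that $x_1\to-\infty$ almost surely under the
law weighted by $u_k$, and it does so at linear speed. Thus
$e^{\lambda\Lambda_1}u_k(x_1)$ has a finite limit under that law, and so it is uniformly
integrable under the original one. Hence for $u=u_k$ the left side of
\eqref{eq:duhamel} is $\E_ze^{\lambda_k\ell}$.

Since $d\lambda_k/dk=0$ at $k=0$, the function $\partial_ku_k|_{k=0}$ solves the equation
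for $k=0$. It vanishes at $r=0$, and is asymptotic to $-\frac16r^{1/2}\log r$ at
infinity. So it equals $-v_0/6$. Subtract \eqref{eq:duhamel} for $u_k$ from
\eqref{eq:duhamel} for $u_0$, and divide by $k$. The difference quotients of $N_s$ and
of $\lambda N_s$ are bounded by a constant times
$(1+t)e^{\lambda_0t}(1+r_1)^{1/2}\log(2+r_1)$. So \eqref{eq:major} allows us to let
$k\downarrow0$, and
\[
 \E_z\Big[\frac6k\big(e^{\lambda_0\ell}-e^{\lambda_k\ell}\big)\Big]\longrightarrow f_0(z),
\]
boundedly for $z$ in compact sets. The function of $\ell$ in brackets is nonnegative.
It tends to $0$ uniformly on bounded sets, because $\lambda_0-\lambda_k=k^2/24$.
\end{proof}

\section{Exit distributions}\label{s:dist}

In this section we return to the triangle and collect the results.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:exit}]
Let $P_\theta$ and $P_{a(k),L}$ be the local laws that correspond, by
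Proposition~\ref{pr:half}, to $M^\theta/\|M^\theta\|$ and $M_k/\|M_k\|$. Let $P_{a,R}$ be
the mirror image of $P_{a,L}$. By Propositions~\ref{pr:unpinched} and~\ref{pr:exist},
$P_\sigma$ is carried by hulls whose only type is $\sigma$.

Split a given local measure into its unpinched part, its left-pinched part and the
rest. Each part is local. The first is a mixture of the $M^\theta$, by
Proposition~\ref{pr:unpinched}. By Proposition~\ref{pr:pinched}, the second has the
same function $F$ as a mixture of the $M_k$, so by \eqref{eq:avoid} it equals that
mixture. The third is right-pinched and is handled by symmetry. Thus
$P=\int P_\sigma\,\nu(d\sigma)$, and $\nu$ must be the law of the type. This also shows
that $P_\sigma$ is unique. Conversely, \eqref{eq:local} is linear in $P$, so every
mixture is a local law. This proves Theorem~\ref{th:main}.

The exit density is
\[
 p(x)=\frac1xF\Big(1,\frac x{1-x}\Big)=\frac1{1-x}F\Big(\frac{1-x}x,1\Big).
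\]
By \eqref{eq:Ftheta}, with $K_1$ and $U$ as defined there,
\begin{equation}\label{eq:ptheta}
 p_\theta(x)=\frac1{\|M^\theta\|}\,
 \E\Big[\frac1{\rho_{K_1}(U)\,\max\{xU,(1-x)(1-U)\}}\Big]\le\frac2{\|M^\theta\|}.
\end{equation}
The remaining claims of Theorem~\ref{th:exit} follow from \eqref{eq:Fk}, from
$F_k(1,\infty)<\infty$, and from the proof of Proposition~\ref{pr:exist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the hull is almost surely not left-pinched, Proposition~\ref{pr:pinched}(ii) gives
the stated bound. Otherwise $\nu$ charges the types $(a,L)$, and
Theorem~\ref{th:exit} and Fatou's lemma give
$\liminf_{x\to0}p(x)x^{2/3}/\log(1/x)>0$. The other statements follow from
\eqref{eq:beta}, Theorem~\ref{th:main}, and the equality of the hulls of SLE$_6$ and
RBM$_{\pi/3,\pi/3}$ \cite[Section 9]{LSW}.
\end{proof}

\subsection{An explicit example}

Every mixture of the densities \eqref{eq:beta} with $\alpha,\beta\in(0,\pi)$ blows up at
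least like a power at both endpoints. So none of the extremal laws $P_\sigma$ is a
mixture of reflected Brownian hulls.

There is also a local law outside these mixtures whose density is elementary.
Restrict the two-excursion measure $N$ of Section~\ref{ss:two} to $\{Y<0<Z\}$. This
gives a local measure with $F(y,z)=(y+z)\log(y+z)-y\log y-z\log z$. After
normalization its exit density is
\[
 p(x)=-\frac3{\pi^2}\Big(\frac{\log x}{1-x}+\frac{\log(1-x)}x\Big).
\]
For this hull, Cardy's formula is replaced by the normalized Rogers dilogarithm.

Our results classify laws of hulls. They apply to the hull of every conformally
invariant local process, but we have not determined which mixing measures $\nu$ are
realized by a continuous process that is itself local.

\end{document}
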